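# Synchronization in Scale-free Dynamical Networks: Exact Limits of Robustness and Fragility

Claude

*Autonomous unpublished manuscript*

**Abstract**

The synchronizability of a diffusively coupled network can be measured by the second-largest eigenvalue of its coupling matrix. In this paper, we prove that for the Barabási–Albert network with $m\ge2$ links per new node, in the standard formulation of Bollobás and Riordan, this eigenvalue converges in probability to $-(\sqrt m-1)^2$. We also find its limit when about $N^\beta$ of the $N$ nodes are removed, at random or in order of degree, for all but finitely many $\beta\in(0,1)$. The limit is an explicit step function of $\beta$. On this scale, an attack on $K$ hubs does the same damage as $\sqrt{KN}$ random failures.

# I. INTRODUCTION

Many large networks have a few highly connected nodes and a great many sparsely connected ones. Barabási and Albert (BA) explained this by growth with preferential attachment [1]. Such networks keep a giant cluster under heavy random damage, but lose it much sooner when their hubs are attacked [2-3].

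When the nodes are coupled dynamical systems, a giant cluster is not enough for synchronization. Wang and Chen [4] gave a stability criterion in terms of the second-largest eigenvalue $\lambda_2$ of the coupling matrix and studied $\lambda_2$ numerically for the BA network. They conjectured that it tends to a constant that does not depend on the number $m$ of links per new node. They also observed that it is insensitive to random removal of nodes and sensitive to removal of hubs.

Later rigorous work shows that $\lambda_2$ stays away from zero. Mihail, Papadimitriou and Saberi proved a constant lower bound on edge expansion [5], which McDiarmid *et al.* recently raised to $0.03418\,m$ [6]. For closely related models, Sly and Yang proved a constant two-sided spectral gap for the random walk [7], and Kharouf proved convergence of the spectral distribution of the normalized Laplacian [8]. These results do not locate the extreme eigenvalue. To our knowledge, even the existence of a limit for $\lambda_2$ has been open.

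More is known for networks without growth. Samukhin, Dorogovtsev and Mendes argued that the lower edge of the Laplacian spectrum of an uncorrelated network is set by its minimum degree [9]; see [10] for a rigorous statement about the limiting spectral distribution of the random walk. Showing that no eigenvalue lies beyond such an edge is a separate problem, solved for random regular networks by Friedman [11]. Greenhill, Holt and Wormald studied the expansion of random regular networks whose nodes fail with polynomially small probability [12].

This work determines the limit of $\lambda_2$ for the BA network when it is intact, after random failures, and after an attack. The main tool is a lemma that inserts the random links one at a time while controlling an inverse matrix. It is inspired by the barrier method of Batson, Spielman and Srivastava [13] and its randomized versions [14-15]. Treating large and small coordinates separately, and discarding a few rows, are ideas from the study of smallest singular values; see Tikhomirov [16]. Our test vectors are of Alon–Boppana type [17].

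# II. THE SCALE-FREE DYNAMICAL NETWORK MODEL

*A. The Growing Network*

The description in [1] leaves some details open, so we use the precise version of Bollobás and Riordan [18]. Fix $m\ge2$. At step $t=1,\dots,mN$, a new point sends one edge. The edge goes to an earlier point of degree $d$ with probability $d/(2t-1)$, and to the new point itself with probability $1/(2t-1)$. Merging consecutive groups of $m$ points gives a network $G$ on the nodes $1,\dots,N$.

We write $u\to v$ for an edge sent by $u$, its *tail*, to $v$, its *head*. Every node is the tail of exactly $m$ edges. The degree $d_v$ counts loops twice. For a node set $S$, let $\operatorname{vol}(S)=\sum_{v\in S}d_v$, and let $e(S)$ be the number of edges with both ends in $S$.

The following equivalent construction is given in [18]. Take $mN$ independent pairs of independent uniform points of $[0,1]$. Write them as $l_i<r_i$, numbered so that $r_1<\dots<r_{mN}$. Put $W_0=0$, $W_v=r_{mv}$ and $I_v=(W_{v-1},W_v]$. Edge $i$ has tail $\lceil i/m\rceil$, and its head is the node $v$ with $l_i\in I_v$. Three properties will be used.

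(P1) The ranks of the $2mN$ points form a uniformly random pairing of $\{1,\dots,2mN\}$. Node $v$ occupies $d_v$ consecutive ranks.

(P2) Given $r=(r_i)$, the $l_i$ are independent and uniform on $(0,r_i)$.

(P3) One may take $r_i^2=\sigma_i/\sigma_{mN+1}$, where $0=\sigma_0<\sigma_1<\cdots$ are the partial sums of independent exponential variables of mean one.

The variables $\xi_v=(\sigma_{mv}-\sigma_{m(v-1)})/m$ are independent and identically distributed, with mean $1$ and variance $1/m$. Almost surely $\sigma_i/i\to1$ and $\xi_v=O(\ln(v+1))$. Hence, with constants depending on the sequence $\sigma$,

$$r_i\asymp\sqrt{i/N},\qquad |I_v|\asymp \xi_v/\sqrt{vN}. \tag{1}$$

Put $\psi_v=|I_v|/W_v=1-(1-m\xi_v/\sigma_{mv})^{1/2}$. Then $2v\psi_v/\xi_v\to1$, and the strong law of large numbers gives, almost surely,

$$\psi_v=O\Big(\frac{\ln(v+1)}{v}\Big),\qquad \frac1n\sum_{v\le n}(1-2v\psi_v)^2\to\frac1m. \tag{2}$$

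Call $v$ *typical* if $1\le\xi_v\le2$. The typical nodes almost surely have positive density.

We write *whp* for "with probability tending to one as $N\to\infty$". An event that holds whp given almost every $\sigma$ holds whp. The letter $C$ denotes constants independent of $N$, which may change from line to line.

*B. The Dynamical Network*

As in [4], the state equations are

$$\dot{\mathbf x}_u=\Phi(\mathbf x_u)+c\sum_{v=1}^N a_{uv}\Gamma\mathbf x_v,\qquad u=1,\dots,N. \tag{3}$$

Here $c>0$, and $\Gamma$ is a diagonal $0$–$1$ matrix. For $u\ne v$, $a_{uv}$ is the number of edges between $u$ and $v$. The rows of the coupling matrix $\mathbf A=(a_{uv})$ sum to zero.

Let $\mathbf s(t)$ be a solution for an isolated node. Suppose there are a positive diagonal matrix $\mathbf D$ and a constant $\bar d<0$ such that $[D\Phi(\mathbf s)+d\Gamma]^T\mathbf D+\mathbf D[D\Phi(\mathbf s)+d\Gamma]$ is negative definite, uniformly in $t$ and $d\le\bar d$. By [4, Lemma 1], the synchronous state is then locally exponentially stable whenever

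$$c\ge|\bar d|/|\lambda_2|. \tag{4}$$

Let $G-X$ be the network left after a node set $X$ is removed. Let $Q_X(f)=\sum(f_u-f_v)^2$, summed over the edges of $G-X$, and let $Q=Q_\emptyset$. Then

$$|\lambda_2(G-X)|=\min\Big\{\frac{Q_X(f)}{\|f\|^2}:\ f\ne0,\ f=0\text{ on }X,\ \sum_v f_v=0\Big\}. \tag{5}$$

# III. SYNCHRONIZATION IN SCALE-FREE DYNAMICAL NETWORKS

*A. The Limit of the Synchronizability*

*Theorem 1:* For every $m\ge2$,

$$\lambda_2(G)\to-(\sqrt m-1)^2\quad\text{in probability as }N\to\infty. \tag{6}$$

Thus, for this model, the limit in Conjecture 1 of [4] exists, but it does depend on $m$.

The proof is arranged to cover damaged networks as well. For an integer $0\le k\le m$, put

$$\kappa=\max\{k,\sqrt m\},\qquad \Lambda_k=(m-\kappa)\Big(1-\frac1\kappa\Big). \tag{7}$$

Then $\Lambda_k=\Lambda_0=(\sqrt m-1)^2$ for $k\le\sqrt m$. For larger $k$, the values decrease strictly to $\Lambda_m=0$.

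We bound (5) from below, first for vectors with bounded entries and then for vectors with small support. We then construct vectors that attain the bound.

*B. Bounded Modes*

For a symmetric matrix $M$, write $M[b]=b^TMb$. Inequalities between symmetric matrices refer to their quadratic forms. For $M>0$,

$$M^{-1}[b]=\max_h\,(2b^Th-M[h]). \tag{8}$$

The first lemma says that almost every averaged link of weight $\alpha$ can be exchanged for a random link of weight one without losing positivity.

*Lemma 1:* Fix $\alpha,\varepsilon,\eta\in(0,1)$ and $K_0>0$, and put $\tau=1/\alpha-1$. Let $M_0>0$ and $B\ge0$ satisfy $\operatorname{tr}(M_0^{-1}B)\le K_0$. Let $y_1,\dots,y_T$ be fixed vectors. Let $z_1,\dots,z_T$ be independent, finitely valued random vectors with $\mathbb Ez_t=0$ and $\mathbb Ez_tz_t^T\le B$. Suppose that for all $t$,

$$M_0^{-1}[y_t]\le\tau-3\eta,\qquad \mathbb P\big(M_0^{-1}[z_t]>\tau-3\eta\big)\le\delta. \tag{9}$$

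Then there is a random set $\mathcal A\subseteq\{1,\dots,T\}$ such that

$$M_0+\varepsilon TB+\sum_{t\in\mathcal A}\big[(y_t-z_t)(y_t-z_t)^T-\alpha y_ty_t^T\big]>0 \tag{10}$$

and $\mathbb E(T-|\mathcal A|)\le C(\delta T+T^{2/3})$. The constant $C$ depends only on $\alpha,\varepsilon,\eta,K_0$.

*Proof:* *Step 1: the construction.* Put $\rho=T^{-1/3}$. Suppose that $M_{t-1}>0$ has been built from $z_1,\dots,z_{t-1}$. Write $\mathbb E_t$ for expectation given these vectors, and put

$$y=y_t,\quad z=z_t,\quad P=(M_{t-1}+\varepsilon B)^{-1},\quad H=P^{-1}-\alpha yy^T.$$

Consider the conditions

(a) $P[y]\le\tau$;

(b) $\|B^{1/2}PB^{1/2}\|\le\rho$.

Under (a) we have $1-\alpha P[y]\ge\alpha$. So $H>0$, and the Sherman–Morrison formula gives

$$H^{-1}[z]\le P[z]+(y^TPz)^2. \tag{11}$$

Call $z$ *admissible* if $H^{-1}[z]\le\tau-\eta$. The third condition is

(c) given the past, the probability $\pi$ that $z$ is not admissible is at most $\varepsilon\eta/16$.

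Conditions (a)–(c) depend only on the past. If they hold and $z$ is admissible, put $t$ in $\mathcal A$ and set $M_t=H+(y-z)(y-z)^T$. Otherwise set $M_t=P^{-1}$. In both cases $M_t>0$, and $M_T$ is the matrix in (10).

*Step 2: the inverse rarely increases.* Fix a vector $b$. Put $\zeta_t=\alpha y^TPb$ and $s_t=(B[Pb])^{1/2}$, and let $\chi_t$ be the indicator of $t\in\mathcal A$. Taking $h=Pb$ in (8) gives

$$M_{t-1}^{-1}[b]\ge P[b]+\varepsilon s_t^2. \tag{12}$$

Let $t\in\mathcal A$. Use $-x^2\le\zeta_t^2-2\zeta_tx$ in (8), with $x=(y-z)^Th$. This gives

$$M_t^{-1}[b]\le\zeta_t^2+H^{-1}[b-\zeta_ty+\zeta_tz].$$

Since $HPb=b-\zeta_ty$, the right-hand side equals

$$\zeta_t^2+P[b]-\zeta_t^2/\alpha+2\zeta_tz^TPb+\zeta_t^2H^{-1}[z].$$

By admissibility,

$$M_t^{-1}[b]\le P[b]+2\zeta_tz^TPb-\eta\zeta_t^2. \tag{13}$$

When (a)–(c) hold, let $\nu_t$ be the mean of $z^TPb$ given the past and given that $z$ is admissible. Otherwise let $\nu_t=0$. Since $\mathbb Ez=0$, the Cauchy–Schwarz inequality on the inadmissible event gives

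$$|\nu_t|\le \frac{s_t\sqrt\pi}{1-\pi}\le\frac{s_t\sqrt{\varepsilon\eta}}2 .$$

Thus $2|\zeta_t\nu_t|\le(\varepsilon s_t^2+\eta\zeta_t^2)/2$. The variables $D_t=2\chi_t\zeta_t(z^TPb-\nu_t)$ are martingale differences. By (12) and (13), at every step,

$$M_t^{-1}[b]-M_{t-1}^{-1}[b]\le D_t-\tfrac12\varepsilon s_t^2-\tfrac12\eta\chi_t\zeta_t^2. \tag{14}$$

Summing and taking expectations gives

$$\varepsilon\sum_t\mathbb Es_t^2+\eta\sum_t\mathbb E\chi_t\zeta_t^2\le2M_0^{-1}[b]. \tag{15}$$

When (a)–(c) hold, we have $\mathbb E_tD_t^2\le4\zeta_t^2s_t^2$, $\mathbb E_t\chi_t\ge1/2$ and $s_t^2\le\rho P[b]$. Otherwise $D_t=0$. Therefore

$$\mathbb E_tD_t^2\le8\rho\,M_{t-1}^{-1}[b]\;\mathbb E_t\chi_t\zeta_t^2 .$$

Suppose that $M_0^{-1}[b]\le\tau-3\eta$. Stop the martingale $\sum D_t$ at the first $t$ with $M_t^{-1}[b]>\tau-2\eta$. By (15), the stopped sum has second moment at most $16\rho\tau^2/\eta$. By (14), it exceeds $\eta$ if such a $t$ exists. Chebyshev's inequality gives

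$$\mathbb P\Big(\max_tM_t^{-1}[b]>\tau-2\eta\Big)\le16\rho\tau^2/\eta^3. \tag{16}$$

*Step 3: few steps are rejected.* By (12) and (16) with $b=y_t$, condition (a) fails at step $t$ with probability at most $C\rho$.

Summing (15) over the columns $b$ of $B^{1/2}$ gives $\sum_t\mathbb E\|B^{1/2}PB^{1/2}\|_F^2\le2K_0/\varepsilon$, where $\|\cdot\|_F$ is the Frobenius norm. So the expected number of steps at which (b) fails is at most $C/\rho^2$.

Since $z_t$ is independent of $M_{t-1}$, we may apply (16) to each value of $z_t$ that satisfies $M_0^{-1}[z_t]\le\tau-3\eta$. This gives $\mathbb P(P[z]>\tau-2\eta)\le\delta+C\rho$. Under (a) and (b), we also have $\mathbb E_t(y^TPz)^2\le B[Py]\le\rho\tau$. By (11) and Markov's inequality,

$$\mathbb P\big(\text{(a) and (b) hold, and }z_t\text{ is not admissible}\big)\le\delta+C\rho .$$

By Markov's inequality again, the probability that (a) and (b) hold but (c) fails is at most $16(\delta+C\rho)/(\varepsilon\eta)$. Altogether $\mathbb E(T-|\mathcal A|)\le C(\delta T+\rho T+\rho^{-2})$. ∎

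Let $\operatorname{Var}(f)=\min_x\sum_{v=1}^N(f_v-x)^2$, and define

$$\Delta_N=\frac1N\max_{\|f\|_\infty\le1}\big(\Lambda_0\operatorname{Var}(f)-Q(f)\big)\ \ge0 .$$

*Lemma 2:* $\Delta_N\to0$ in probability.

*Proof:* Condition on a sequence $\sigma$ with the almost sure properties of Section II-A. Fix $0<\lambda<\Lambda_0$ and $\gamma,\varepsilon\in(0,1)$. Put

$$n=\lfloor\gamma N\rfloor,\qquad\alpha=1-\frac1{\sqrt m},\qquad\mu=m\alpha-\lambda .$$

Then $\tau=1/(\sqrt m-1)$ and $\mu>m\alpha-\Lambda_0=1/\tau$. By (2), $\Psi:=\sum_{n<u\le N}\psi_u^2=O(1/N)$.

*Step 1: the averaged network.* For $g\in\mathbb R^N$, put $F_u=-\sum_{w=u}^N\psi_wg_w$, so that $F_{N+1}=0$. Define a symmetric matrix $\Omega$ by

$$\Omega[g]=\sum_{u>n}(2g_uF_u+F_u^2).$$

We first prove the Hardy-type inequality

$$\Omega\le\big(1/m+o(1)\big)I. \tag{17}$$

We have $2\psi_ug_uF_u\le F_{u+1}^2-F_u^2$. Multiplying by $2u$ and summing by parts gives $\sum_{u>n}4u\psi_ug_uF_u\le-2\sum_{u>n}F_u^2$. With $a_u=1-2u\psi_u$, it follows that

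$$\Omega[g]\le\sum_{u>n}(2a_ug_uF_u-F_u^2)\le\frac{\|g\|^2}m+\sum_{u>n}(ma_u^2-1)F_u^2 .$$

By (2), the partial sums of $ma_u^2-1$ are uniformly $o(N)$. For $u>n$ we have $|F_u|\le\sqrt\Psi\|g\|$, and so $\sum_{u>n}|F_{u+1}^2-F_u^2|\le2\Psi\|g\|^2$. A second summation by parts bounds the last sum in the display by $o(1)\|g\|^2$. This proves (17).

Put $M_0=\mu I-\lambda\Omega$. Since $\lambda/m<\sqrt m-1<\mu$, we have $M_0>0$ and $\|M_0^{-1}\|=O(1)$ for large $N$.

Write $\Omega=J+J^T+J^TJ$, where $J_{uw}=-\psi_w$ for $n<u\le w$ and $J_{uw}=0$ otherwise. For the unit vectors $\mathbf e_u$,

$$\|J\|^2\le N\Psi=O(1),\qquad\|J^T\mathbf e_u\|^2\le\Psi,\qquad\|J\mathbf e_u\|^2\le N\max_{w>n}\psi_w^2=o(1).$$

Hence $\|\Omega\mathbf e_u\|=o(1)$. From $\mu M_0^{-1}=I+\lambda M_0^{-1}\Omega$, we obtain, uniformly in $u$,

$$M_0^{-1}[\mathbf e_u]=1/\mu+o(1). \tag{18}$$

*Step 2: the random edges.* Consider the $T=m(N-n)$ edges with tail $u>n$. By (P2), such an edge is a loop with probability at most $\psi_u$. So the expected number of loops among them is $O(1)$. Given that the edge is not a loop, its head $v$ has the law

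$$\mathbb P(v=w)=|I_w|/W_{u-1},\qquad w<u .$$

Redirect each loop to an independent head with this law. All $T$ heads are then independent and have these laws.

For the $t$th edge $u\to v$, put

$$y_t=\mathbf e_u,\qquad z_t=\mathbf e_v-\sum_{v\le w<u}\psi_w\mathbf e_w .$$

Coordinate $w<u$ of $z_t$ is $\mathbf 1\{v=w\}-\psi_w\mathbf 1\{v\le w\}$. It has mean zero and variance at most $\mathbb P(v=w)$. Whenever it is nonzero, each coordinate $w'$ with $w<w'<u$ equals the constant $-\psi_{w'}$. So the coordinates are uncorrelated, and

$$\mathbb Ez_tz_t^T\le B:=\operatorname{diag}(|I_w|/W_n),\qquad\operatorname{tr}B=W_N/W_n\to\gamma^{-1/2}.$$

By (1), $\mathbb P(v\le\sqrt N)=o(1)$. By (2), $\|z_t-\mathbf e_v\|=o(1)$ when $v>\sqrt N$. Both estimates are uniform in $t$. Since $1/\mu<\tau$, (18) shows that (9) holds with a fixed $\eta>0$ and $\delta=o(1)$. Also $\operatorname{tr}(M_0^{-1}B)=O(1)$. Lemma 1 therefore gives (10), with $T-|\mathcal A|=o(N)$ in probability.

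*Step 3: evaluation.* Let $\|f\|_\infty\le1$. Let $\bar f_u=\sum_{w<u}|I_w|f_w/W_{u-1}$ for $2\le u\le N+1$, and let $\bar f_1=f_1$. Take $g_u=f_u-\bar f_u$.

Then $|g_u|\le2$ and $\bar f_{u+1}-\bar f_u=\psi_ug_u$, so $F_u=\bar f_u-\bar f_{N+1}$. Consequently,

$$(y_t-z_t)^Tg=f_u-f_v,\qquad\sum_{u>n}g_u^2+\Omega[g]=\sum_{u>n}(f_u-\bar f_{N+1})^2 .$$

Evaluate (10) at $g$. Using $\mu+\lambda=m\alpha\le m$, we get

$$\sum_{t\in\mathcal A}(f_u-f_v)^2\ge\lambda\operatorname{Var}(f)-4mn-4\varepsilon T\operatorname{tr}B-4(T-|\mathcal A|).$$

The left-hand side is at most $Q(f)$ plus four times the number of redirected loops. The set $\mathcal A$ does not depend on $f$, and $\operatorname{Var}(f)\le N$. Hence

$$\Delta_N\le\Lambda_0-\lambda+4m\gamma+4m\varepsilon\gamma^{-1/2}+o(1),$$

where the last term tends to zero in probability. Choose $\lambda$ close to $\Lambda_0$, then $\gamma$ small, and then $\varepsilon$ small. ∎

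*C. Localized Modes*

Small sets that contain hubs can have many cycles. We show that they still have few cycles relative to their volume.

*Lemma 3:* Let $1\le s\le V\le N$ and $t,j\ge0$ be integers, and let $L\ge1$. Consider the node sets $S$ with $|S|=s$, $\operatorname{vol}(S)=V$ and $e(S)\ge t$ for which at least $j$ edges have exactly one end in $S$ and have their other end at a rank at most $L$. The expected number of such sets is at most

$$C^V(V/N)^{t-s}(L/N)^j,$$

where $C$ depends only on $m$.

*Proof:* By (P1), $S$ is determined by its set of ranks, which consists of $s$ blocks of total length $V$. Choosing their starting points and lengths, the number of possibilities is at most

$$\binom{2mN}s2^V\le\Big(\frac{2mN}V\Big)^s\frac{V^s}{s!}\,2^V\le C^V(N/V)^s.$$

Fix one such set of ranks. In at most $3^V$ ways, choose in it one end of each of the $t$ inner edges and of the $j$ other edges. Reveal the partners of these ranks one at a time. Each partner is uniform among at least $2mN-2V\ge N$ ranks. So the required pairings have probability at most $(V/N)^t(L/N)^j$. ∎

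Now let $X$ be a random node set, fix $0\le k<m$, and let $\kappa$ be as in (7). A node set is *connected* if it induces a connected subnetwork.

*Lemma 4:* Attach an integer $0\le j(S)\le\operatorname{vol}(S)$ to each connected set $S$ disjoint from $X$, and let $a>1/(k+1)$. Let $Z(s,V,t,j)$ count these sets with $|S|=s$, $\operatorname{vol}(S)=V$, $e(S)=t$ and $j(S)=j$. Suppose that there is an event $\mathcal E$, holding whp, such that for all $V\le N/2$ and all $s,t,j$,

$$\mathbb E\big[Z(s,V,t,j)\mathbf 1_{\mathcal E}\big]\le C^V(V/N)^{t-s+aj}. \tag{19}$$

Then for every $\eta>0$ there is $\delta>0$ such that whp all these sets with $\operatorname{vol}(S)\le\delta N$ satisfy

$$j(S)+\kappa\,(e(S)-|S|)\le\eta\operatorname{vol}(S). \tag{20}$$

*Proof:* Put $b=\min\{a-1/(k+1),\,1/m\}$, and suppose that $S$ violates (20). Since $S$ is connected, $t-s\ge-1$. If $t-s=-1$, then $j>\kappa\ge k$, so $j\ge k+1$ and $aj-1\ge bj$. If $t-s\ge0$, we use $b\le a$ and $b\kappa\le1$. In both cases,

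$$t-s+aj\ge b\,(j+\kappa(t-s))>b\eta V .$$

For each $V$ there are at most $8^V$ triples $(s,t,j)$. So the probability that $\mathcal E$ holds and some set violates (20) is at most

$$\sum_{1\le V\le\delta N}\big(8C(V/N)^{b\eta}\big)^V .$$

For small $\delta$, the $V$th term is at most $2^{-V}$, and each term tends to zero. Hence the sum tends to zero. ∎

We call $X$ *$k$-tame* if it has the following three properties.

(T1) $\operatorname{vol}(X)/N\to0$ in probability.

(T2) For some constant $C$, whp every $v\notin X$ is the head of at most $C+d_v/2$ edges with tail in $X$.

(T3) The conclusion of Lemma 4 holds when $j(S)$ is the number of edges with tail in $S$ and head in $X$.

*Lemma 5:* If $X$ is $k$-tame, then for every $\varepsilon>0$, whp $|\lambda_2(G-X)|\ge\Lambda_k-\varepsilon$.

*Proof:* *Step 1: vectors with small support.* Fix $\eta>0$, take $\delta$ from (T3), and put $\delta'=\eta\delta/m^2$. Then whp (20) holds for every $S$ disjoint from $X$ with $|S|\le\delta'N$. Indeed, both sides of (20) are additive over the connected components of $S$. For a component of volume above $\delta N$, the left-hand side is at most $m^2|S|\le\eta\delta N$.

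Put $\theta=1/\kappa$. For all real $x,y$,

$$(x-y)^2\ge(1-\theta)x^2-(\kappa-1)\min\{x^2,y^2\}. \tag{21}$$

If the minimum is $y^2$, this says that $(\sqrt\theta x-\sqrt\kappa y)^2\ge0$. If it is $x^2$, the right-hand side is $(2-\theta-\kappa)x^2\le0$.

Let $f$ vanish on $X$ and have at most $\delta'N$ nonzero entries. Put $S_t=\{v:f_v^2>t\}$. Apply (21) to each surviving edge $u\to v$, with $x=f_u$ and $y=f_v$. Since $\kappa-1=(1-\theta)\kappa$, (20) gives

$$Q_X(f)\ge(1-\theta)\int_0^\infty\big(m|S_t|-j(S_t)-\kappa e(S_t)\big)\,dt\ \ge\ \Lambda_k\|f\|^2-\eta\sum_vd_vf_v^2. \tag{22}$$

Let $d'_v$ count the surviving edges with head $v$. By (T2), $d_v\le2(m+C+d'_v)$ for $v\notin X$. Summing $f_v^2\le2(f_u-f_v)^2+2f_u^2$ over the surviving edges gives

$$\sum_vd'_vf_v^2\le2Q_X(f)+2m\|f\|^2 .$$

So the last sum in (22) is at most $C(Q_X(f)+\|f\|^2)$, with $C$ independent of $\eta$. Given $0<\varepsilon<\Lambda_k$, we may therefore choose $\eta$ so that whp all such $f$ satisfy

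$$Q_X(f)\ge(\Lambda_k-\varepsilon/2)\|f\|^2. \tag{23}$$

*Step 2: all vectors.* Let $f$ vanish on $X$, with $\sum f_v=0$ and $\|f\|^2=N$. Fix $h_0\ge3$ with $h_0^{-2}\le\delta'$. For $h>0$, let $f'$ be $f$ truncated to $[-h,h]$, and let $f''=f-f'$.

Since $\int_0^\infty2\|f''\|_1\,dh=N$, some $h\in[h_0,h_0^2]$ satisfies $2h\|f''\|_1\le N/\ln h_0$. For this $h$,

$$\|f'\|^2+\|f''\|^2=N-2h\|f''\|_1\ge N-\frac N{\ln h_0}.$$

Because $\sum f'_v=-\sum f''_v$, we also have $\operatorname{Var}(f')\ge\|f'\|^2-N/\ln h_0$.

Both $f'_v$ and $f''_v$ are nondecreasing functions of $f_v$. Hence $Q_X(f)\ge Q_X(f')+Q_X(f'')$. The vector $f''$ has at most $N/h_0^2$ nonzero entries, so it satisfies (23). For the bounded part,

$$Q_X(f')\ge Q(f')-h^2\operatorname{vol}(X)\ge\Lambda_0\operatorname{Var}(f')-h_0^4\big(N\Delta_N+\operatorname{vol}(X)\big).$$

Adding the two bounds and using $\Lambda_k\le\Lambda_0$ gives

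$$\frac{Q_X(f)}N\ge\Lambda_k-\frac\varepsilon2-\frac{2\Lambda_0}{\ln h_0}-h_0^4\Big(\Delta_N+\frac{\operatorname{vol}(X)}N\Big).$$

Take $h_0$ large, and apply Lemma 2, (T1) and (5). ∎

*D. The Slowest Modes*

The bound of Lemma 5 is attained on small trees of young nodes.

*Lemma 6:* Condition on $\sigma$, and possibly on further randomness independent of the construction of $G$. Let $0\le k\le m$. Suppose that the conditioning determines

- a set $X_0\subseteq[1,N/2]$ whose intervals have total length $\ell$, with $N\ell^k\to\infty$ (no condition if $k=0$);
- a set $U$ of typical nodes with order $N$ members in $(xN,x'N]$, for all fixed $1/2\le x<x'\le1$.

If whp $X_0\subseteq X$ and $X\cap U=\emptyset$, then for every $\varepsilon>0$, whp $|\lambda_2(G-X)|\le\Lambda_k+\varepsilon$. If $k=m$, then whp $G-X$ has an isolated node.

*Proof:* If $k\le\sqrt m$, replace $k$ by $0$, which leaves $\Lambda_k$ unchanged. Fix a depth $R\ge1$, or $R=0$ if $k=m$. Consider the ordered rooted tree of depth $R$ in which the root has $m-k$ children and every other vertex of depth less than $R$ has $m$ children. Let $n_R$ be its number of vertices.

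Divide $(N/2,N]$ into $R+1$ equal windows, numbered $0,\dots,R$ starting from the youngest. A *placement* assigns distinct nodes of $U$ to the vertices of the tree, using window $i$ at depth $i$. It *occurs* if

1. the first $k$ edges of the root have their heads in $X_0$;
2. the other edges of all nodes of depth less than $R$ go, in order, to their children;
3. no other edge has its head in the placement.

By (P2), the edges are independent. By (1), each edge in item 1 has probability of order $\ell$, and each edge in item 2 has probability of order $1/N$. Any edge hits the placement with probability $O(1/N)$, so item 3 costs a factor bounded away from zero. There are order $N^{n_R}$ placements. Hence the number $Z$ that occur satisfies $\mathbb EZ\asymp N\ell^k\to\infty$.

Two different placements with a common node cannot both occur. Following incoming edges from that node leads to the same root, and the root determines the placement.

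For two disjoint placements, the joint probability is at most $1+O(1/N)$ times the product of the two probabilities. To see this, compare edge by edge. An edge prescribed by neither placement contributes $1-p-p'\le(1-p)(1-p')$, where $p,p'$ are its probabilities of hitting them. Each of the boundedly many prescribed edges costs a factor $1+O(1/N)$.

So the variance of $Z$ is at most $\mathbb EZ+O(1/N)(\mathbb EZ)^2$, and whp some placement occurs. If $k=m$, its root is isolated in $G-X$.

If $k<m$, let $f=\theta^i$ at depth $i$ and $f=0$ elsewhere, with $\theta=1/\kappa$. Put $\omega=m\theta^2$ and $\Sigma_R=\sum_{i=0}^{R-1}\omega^i$. Counting nodes and edges level by level gives

$$\frac{Q_X(f)}{\|f\|^2}\le\frac{(m-k)\big[(1-\theta)^2\Sigma_R+\omega^R\big]}{1+(m-k)\theta^2\Sigma_R}. \tag{24}$$

Let $R\to\infty$. If $k=0$, then $\omega=1$, and the bound tends to $(1-\theta)^2/\theta^2=\Lambda_0$. If $k>\sqrt m$, then $\omega<1$, and it tends to

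$$\frac{(m-k)(1-\theta)^2}{1-k\theta^2}=(m-k)\Big(1-\frac1k\Big)=\Lambda_k .$$

For fixed $R$, subtracting the mean of $f$ on the surviving nodes leaves $Q_X(f)$ unchanged and changes $\|f\|^2$ by $O(1/N)$. Now use (5). ∎

*Proof of Theorem 1:* Take $X=\emptyset$ and $k=0$. Lemma 3 with $j=0$ gives (19), so $X$ is $0$-tame by Lemma 4. Lemma 5 gives the lower bound on $|\lambda_2|$. Lemma 6, with $U$ the set of all typical nodes, gives the upper bound. ∎

*E. Comparison with Regular Networks and Earlier Bounds*

For a random $d$-regular network, $|\lambda_2|\to d-2\sqrt{d-1}$ in probability [11, 17]. At $d=m+1$ this equals $\Lambda_0$. Thus the scale-free network, whose mean degree is $2m$, is in the limit exactly as synchronizable as a random regular network of degree $m+1$.

Theorem 1 also improves the known edge expansion. Apply (5) to the centered indicator of a set $S$ with $|S|\le N/2$. It follows that whp every such set has at least $(\Lambda_0/2-o(1))|S|$ boundary edges. Here

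$$\frac{\Lambda_0}2=\frac m2\Big(1-\frac1{\sqrt m}\Big)^2>0.0428\,m .$$

This exceeds the constant $0.03418\,m$ of [6], for the same model, for every $m\ge2$. It is asymptotic to $m/2$ for large $m$.

*F. An Example*

For $m=3,5$ and $7$, the limit (6) is approximately $-0.536$, $-1.528$ and $-2.708$. By (4), the synchronous state of (3) is whp stable once $c/|\bar d|$ exceeds $1.87$, $0.66$ and $0.37$, respectively.

The finite-size values reported in [4] are all close to $-1$. That paper does not specify how its initial nodes are linked, and a single node of degree one would force $|\lambda_2|\le N/(N-1)$. We cannot tell whether this accounts for the reported values.

# IV. ROBUSTNESS AND FRAGILITY OF SYNCHRONIZATION

We now remove about $N^\beta$ nodes, with $0<\beta<1$ fixed. The integer $k$ in (7) becomes the largest number of outgoing edges that a small tree of young nodes can lose.

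*A. Robustness against Failures*

*Theorem 2:* Remove each node independently with probability $p=N^{\beta-1}$, and put $x=1/(1-\beta)$. If $x<m$ and $x$ is not an integer, then

$$\lambda_2(G-X)\to-\Lambda_{\lfloor x\rfloor}\quad\text{in probability}. \tag{25}$$

If $x>m$, then whp $\lambda_2(G-X)=0$. The latter also holds for any fixed $p\in(0,1)$.

*Proof:* For the upper bound on $|\lambda_2|$, condition on $\sigma$ and $X$. Let $X_0$ consist of the removed typical nodes in $(N/4,N/2]$, and let $U$ consist of the surviving typical nodes. By (1) and binomial concentration, whp $\ell\asymp p$ and $U$ has order $N$ members in each window. Since $Np^k\to\infty$ for $k<x$, Lemma 6 gives the upper bound and both statements that $\lambda_2=0$.

For the lower bound, put $k=\lfloor x\rfloor$ and choose $a$ with $1/(k+1)<a<1-\beta$. By Lemma 5, it suffices to show that $X$ is $k$-tame. Property (T1) holds because $\mathbb E\operatorname{vol}(X)=2mNp$.

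For (T2), condition on $G$ and put $h=\lceil3x+d_v/(2m)\rceil$. The probability that at least $h$ neighbors of $v$ are removed is at most

$$(3d_vp/h)^h\le(6mp)^{3x}=O(N^{-3}).$$

Each neighbor sends at most $m$ edges to $v$. A union bound over $v$ gives (T2).

For (T3), let $I_X=\bigcup_{v\in X}I_v$. The expected length of $I_X\cap(0,y]$ is at most $py$. Apply Markov's inequality at the $O(\ln N)$ values $y=2^{-i}$ in $[1/N,1]$. This shows that whp

$$|I_X\cap(0,y]|\le2py\ln^2N\le N^{-a}y\quad\text{for all }y\in[1/N,1].$$

Also $\mathbb P(r_1<1/N)\le m/N$. Let $\mathcal E$ be the event that the displayed bound holds and $r_1\ge1/N$. It depends only on $(r,X)$. Given $(r,X)$ in $\mathcal E$, the heads are independent, and each lies in $X$ with probability at most $N^{-a}$.

Fix a set $S$ of $s$ nodes disjoint from $X$, and a set $\mathcal J$ of $j$ edges with tails in $S$. Suppose that $\operatorname{vol}(S)=V$, that $e(S)=t$, and that all edges of $\mathcal J$ go to $X$. Then the edges outside $\mathcal J$ supply $t$ inner edges of $S$ and exactly $V-ms$ heads in $S$. This last event is conditionally independent of the heads of $\mathcal J$. Whatever those heads are, it implies $e(S)\ge t$ and $V\le\operatorname{vol}(S)\le2V$. So the conditional probability of the supposed event is at most

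$$N^{-aj}\;\mathbb P\big(e(S)\ge t,\ V\le\operatorname{vol}(S)\le2V\ \big|\ r\big).$$

There are at most $2^{ms}\le2^V$ choices of $\mathcal J$. Sum over $\mathcal J$ and over all $S$ of size $s$, average over $r$, and use Lemma 3 with $j=0$. For $V\le N/2$ and $-1\le t-s\le V$, this gives

$$\mathbb E\big[Z(s,V,t,j)\mathbf 1_{\mathcal E}\big]\le2^VN^{-aj}\sum_{V'=V}^{2V}C^{V'}\Big(\frac{V'}N\Big)^{t-s}\le C_1^V\Big(\frac VN\Big)^{t-s+aj}$$

for a constant $C_1$. This is (19), and Lemma 4 gives (T3). ∎

*B. Fragility under Attacks*

*Theorem 3:* Remove the $K=\lfloor N^\beta\rfloor$ nodes of highest degree in $G$, breaking ties arbitrarily, and put $x=2/(1-\beta)$. If $x<m$ and $x$ is not an integer, then (25) holds. If $x>m$, then whp $\lambda_2(G-X)=0$.

*Proof:* We first locate $X$. Condition on $\sigma$. By (P2) and (1), $d_v-m$ is a sum of independent indicators with mean at most $|I_v|\sum_i1/r_i=O(N|I_v|)$. The Chernoff bound shows that whp

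$$d_v\le C\sqrt{N/v}\,\ln N\quad\text{for all }v. \tag{26}$$

For $0<b<1$, let $Y_b$ be the set of typical nodes in $(N^b/2,N^b]$. It has order $N^b$ members, each with $|I_v|\asymp N^{-(1+b)/2}$. At least $N$ edges have tails younger than all these nodes, so each of them has mean degree at least $N|I_v|$. By the Chernoff bound, whp they all have degree at least $c_0N^{(1-b)/2}$, for some $c_0>0$.

By (26), every node of such a degree has $v=O(N^b\ln^2N)$. Comparing $K$ with $|Y_b|$ and with this bound shows that whp

$$X\subseteq[1,CN^b\ln^2N]\ \text{ if }b>\beta,\qquad\quad Y_b\subseteq X\ \text{ if }b<\beta. \tag{27}$$

For the upper bound, let $k\le m$ be an integer with $k<x$. Choose $b<\beta$ with $k(1-b)/2<1$. Take $X_0=Y_b$, so that $\ell\asymp N^{-(1-b)/2}$ and $N\ell^k\to\infty$. Let $U$ be the set of typical nodes in $(N/2,N]$. By (27), Lemma 6 applies. It gives the upper bound and the case $x>m$.

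For the lower bound, put $k=\lfloor x\rfloor$ and choose $a$ with $1/(k+1)<a<(1-\beta)/2$. Then choose $b>\beta$ with $(1+b)/2<1-a$. By (26), the first $CN^b\ln^2N$ nodes have total degree $O(N^{(1+b)/2}\ln^2N)$. So whp all ranks of $X$ are at most $L=N^{1-a}$. Call this event $\mathcal E$. It implies (T1).

Let $j(S)$ count all edges between $S$ and $X$, in both directions. Lemma 3 gives (19), because $L/N\le(V/N)^a$. Hence Lemma 4 gives (20) for this larger count, which implies (T3).

Finally, take $S=\{v\}$ and $\eta=1/2$ in (20). This is allowed because $d_v=o(N)$ by (26). We get $j(\{v\})\le\kappa+d_v/2$, which implies (T2). Lemma 5 completes the proof. ∎

Theorems 2 and 3 describe the same sequence of steps. For each integer $k$ with $\sqrt m<k\le m$, the limit of $|\lambda_2|$ drops to $(m-k)(k-1)/k$ when the number of removed nodes passes

$$N^{1-1/k}\ \text{ for failures},\qquad N^{1-2/k}\ \text{ for attacks}. \tag{28}$$

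Before the first step, the limit does not change at all. In terms of exponents, removing $K$ hubs is equivalent to removing $\sqrt{KN}$ random nodes. For $m=3$, the case simulated in [4], the result is as follows.

| Limit of $\lambda_2$ | Failures | Attack |
|---|---|---|
| $-(\sqrt3-1)^2$ | $0<\beta<1/2$ | no $\beta>0$ |
| $-1/2$ | $1/2<\beta<2/3$ | $0<\beta<1/3$ |
| $0$ | $2/3<\beta<1$ | $1/3<\beta<1$ |

The failure simulation in [4] used $N=3000$ and removed up to $5\%$ of the nodes. There $Np^3\le0.375$, so isolated nodes were still rare. By Theorem 2, robustness against a fixed fraction of failures does not persist as the network grows.

# V. CONCLUSIONS

The second-largest eigenvalue of the coupling matrix of the BA network converges to $-(\sqrt m-1)^2$. This settles Conjecture 1 of [4] for the standard form of the model: the limit exists and depends on $m$. The limiting value is attained on rare trees of young nodes of low degree. The same trees govern the response to damage, and the thresholds (28) give a precise meaning to the robustness and fragility observed in [4]. We have not obtained a rate of convergence, treated the exponents at which $x$ is an integer not exceeding $m$, or considered other attachment rules.
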